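# Cop Number of Bounded-Degree Expanders is O(√n), and some Related Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The cop number of a graph is the least number of cops that can catch a robber in the classical pursuit game on it. Meyniel conjectured in 1985 that $O(\sqrt n)$ cops suffice on every connected $n$-vertex graph. For expanders of bounded degree, Bradshaw, Hosseini, Mohar and Stacho [J. Graph Theory, 2023] proved a bound of the form $n^{1-\varepsilon}$, and a recent theorem of Erde [arXiv, November 2026] gives $O(\sqrt n\,\ln^2 n)$.

We prove Meyniel's conjecture for all graphs of bounded degree and logarithmic diameter, and hence for all bounded-degree expanders. More generally, $O(\sqrt n\,\ln\Delta)$ cops suffice whenever the maximum degree $\Delta$ and the diameter $D$ satisfy $\Delta^D\le n^{O(1)}$. The main tool is a fact about trees: given two tree metrics on one set, the pairs on which the second does not exceed the first form a perfect graph.

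## 1 Introduction

The game of cops and robber was introduced by Quilliot [17] and by Nowakowski and Winkler [14]. Its version with several cops is due to Aigner and Fromme [1].

**Cop number definition.** The game is played on a finite connected undirected graph $G$. First $k$ cops choose their vertices, and then the robber chooses his. The two sides then alternate, starting with the cops. In a turn, each member of the moving side stays put or steps to a neighbouring vertex. All positions are visible, and the cops win when one of them shares a vertex with the robber. The *cop number* $c(G)$ is the least $k$ for which the cops can force a win.

**Meyniel's conjecture.** The conjecture, recorded by Frankl [11], says that $c(G)=O(\sqrt n)$ for connected graphs on $n$ vertices. Incidence graphs of projective planes show that this would be best possible; see the survey [2]. The conjecture is known for graphs of diameter two [13], abelian Cayley graphs [3], and random and random regular graphs [15, 16].

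For general graphs, the best bound was for a long time $n/2^{(1-o(1))\sqrt{\log_2 n}}$, by Lu and Peng [13] and Scott and Sudakov [18]. Erde [10] has recently reduced it to $O(n^{3/4}\ln n)$, and he reports an independent proof of essentially the same bound by Geneson. Erde derives his bound from
$$c(G)=O\big(D\sqrt n\,\ln n\,\ln(\Delta+1)\big),\tag{1}$$
where $D$ is the diameter and $\Delta$ the maximum degree of $G$.

**Cop number of expanders.** Bounding the degree does not lower the exponent $1/2$: there are subcubic graphs with cop number $n^{1/2-o(1)}$ [12]. Expansion is what drives the proofs for random graphs, but those proofs need precise control of the growth of balls, which a general expander does not provide. For bounded-degree expanders, a bound of the form $n^{1-\varepsilon}$ was proved in [4]; see also Clow [7]. The bound (1) gives $O(\sqrt n\,\ln^2 n)$.

We remove both logarithms, assuming only that the diameter is small.

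**Theorem 1.1.** *For every $\lambda\ge1$ there is a constant $C_\lambda$ with the following property. If $G$ is a connected $n$-vertex graph of maximum degree $\Delta\ge2$ and diameter $D$, and $\Delta^D\le n^\lambda$, then $c(G)\le C_\lambda\sqrt n\,\ln\Delta$.*

A class of graphs is a class of *expanders* if, for some fixed $\eta>0$, every set $S$ of at most half of the vertices of any member sends at least $\eta|S|$ edges to its complement.

**Theorem 1.2.** *Meyniel's conjecture holds in every class of connected graphs of bounded maximum degree and diameter $O(\log n)$. In particular, it holds in every class of bounded-degree expanders.*

From Erde [10] we take the reduction to one cop playing against a random walk of known distribution. We also take from him the use of the chain rule to find a period in which the robber reveals little information. His cop succeeds with probability $\Omega(n^{-1/2})$. Since there are at least $n$ robber walks to exclude, an estimate of this order cannot give fewer than $\sqrt n\,\ln n$ cops through the reduction. Our cop succeeds with probability $\Omega(n^{-1/2})$ *per round*.

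Our strategy is also different. Both players are viewed as moving in the tree of the robber's possible histories, and the cop's moves are given by a map of this tree into itself. Such maps come from the following theorem.

**Theorem 1.3.** *Let a finite set $P$ be mapped to the vertices of each of two trees, and let $d_1,d_2$ be the resulting distances on $P$. Then the graph on $P$ in which distinct $p,q$ are adjacent if and only if $d_2(p,q)\le d_1(p,q)$ is perfect.*

## 2 Notation and Tools

**Walks and strategies.** A *walk* is a sequence $x=(x_0,\dots,x_t)$ of vertices in which consecutive terms are equal or adjacent. Its length is $|x|=t$, its *end* is $\operatorname{end}(x)=x_t$, and $x[s]=(x_0,\dots,x_s)$ is its prefix of length $s$.

Let $X$ be a random walk with an arbitrary distribution, not necessarily Markovian. A *strategy* of one cop produces a walk whose vertex at time $t$ depends only on $X[t]$ and on random choices independent of $X$. The cop *captures* $X$ if he is at $X_t$ at some time $t$. By fixing the random choices, any strategy can be made deterministic without lowering its probability of capture.

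**Trees.** We call the vertices of auxiliary trees *nodes*. Distances in a tree satisfy the *four-point inequality*
$$d(p,q)+d(p',q')\le\max\{d(p,p')+d(q,q'),\ d(p,q')+d(q,p')\}.$$
A map is *nonexpansive* if it increases no distance. The next two facts are standard.

**Claim 2.1.** *A nonexpansive map $\varphi$ from a set of nodes of a finite tree into the nodes of that tree extends to a nonexpansive map on all nodes.*

*Proof.* Consider a new node $x$. The balls of radius $d(x,x')$ around $\varphi(x')$, for $x'$ in the current domain, are pairwise intersecting subtrees. By the Helly property they share a node, which we take as $\varphi(x)$. ∎

Fix a node $o$. The *truncation of $z$ at radius $r$* is the node on the path from $o$ to $z$ at distance $\min\{r,d(o,z)\}$ from $o$.

**Claim 2.2.** *If $(z_t)$ is a walk in a tree and $r\ge0$ is an integer, then the truncations of $z_t$ at radius $r+t$ form a walk.*

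*Proof.* If $d(o,z_t)\le r+t$, then neither $z_t$ nor $z_{t+1}$ is changed. Otherwise the truncation of $z_t$ lies on the path from $o$ to $z_{t+1}$, and the next truncation is the same node or the next one on this path. ∎

**Perfect graphs.** We use two classical theorems.

- A graph is perfect if and only if neither it nor its complement has an induced cycle of odd length at least five [5].
- In a perfect graph, every nonnegative vector on the vertices whose sum on each clique is at most $1$ is a convex combination of indicator vectors of stable sets (Fulkerson, Chvátal; see [6]).

**Entropy.** We write $\mathrm H$ and $\mathrm I$ for entropy and mutual information, in natural logarithms; see [8]. Let $B$ be an event determined by finite random variables $\xi,\zeta$. Suppose that $B$ has probability at most $\varepsilon<1$ under the product of their marginal distributions. Applying data processing to the indicator of $B$ gives
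$$\Pr(B)\le\frac{\mathrm I(\xi;\zeta)+\ln2}{\ln(1/\varepsilon)}.\tag{2}$$

## 3 Proof of Theorem 1.3; Comparing Two Trees

*Proof of Theorem 1.3.* Let $T_1,T_2$ be the two trees, and put $f=d_1-d_2+\tau$, where $\tau=\pm\frac12$. Let $\Gamma$ be the graph of the pairs with $f>0$; all other pairs have $f<0$. The graph of the theorem is $\Gamma$ for $\tau=\frac12$. Its complement has the same form, with the trees exchanged and $\tau=-\frac12$. By [5], it suffices to show that $\Gamma$ has no induced cycle of length five or of length at least seven.

*Length five.* Suppose that five points induce a cycle. Take a centroid of their images in $T_1$, that is, a node whose removal leaves at most two of the five points in each component. Let $a_p$ be the distance of $p$ from this node. Then $d_1(p,q)\le a_p+a_q$, with equality unless $p$ and $q$ lie in one component. The exceptional pairs form a matching $N_1$. Define $b_p$ and $N_2$ in the same way in $T_2$, and put $c_p=a_p-b_p+\tau/2$. Then
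$$f(p,q)\ge c_p+c_q\ \text{ for }pq\notin N_1,\qquad f(p,q)\le c_p+c_q\ \text{ for }pq\notin N_2.$$
Choose $p$ with $|c_p|$ largest. If $c_p\ge0$, the first inequality leaves $p$ at most one non-neighbour on the cycle. If $c_p<0$, the second leaves it at most one neighbour. Both conclusions are impossible.

*Length at least seven.* Suppose that there is an induced cycle of length $m\ge7$. Number its edges cyclically, and associate with each edge the path in $T_2$ between the images of its ends.

Let $pq$ and $p'q'$ be edges whose numbers are at cyclic distance at least three. No edge of $\Gamma$ joins them. By the four-point inequality in $T_1$, we may name the ends so that $d_1(p,q)+d_1(p',q')\le d_1(p,p')+d_1(q,q')$. Since $f(p,q)+f(p',q')>0>f(p,p')+f(q,q')$, we get
$$d_2(p,q)+d_2(p',q')<d_2(p,p')+d_2(q,q').$$
The two associated paths are therefore disjoint, because a common node would give the opposite weak inequality.

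Now divide the cycle into three arcs with at least two edges each. Let $z$ be the median in $T_2$ of the three dividing points. Each arc contains an edge whose path passes through $z$. These three edges are pairwise at cyclic distance at most two. Since $m\ge7$, they are consecutive. The arc containing the middle one then has only one edge, a contradiction. ∎

We will use Theorem 1.3 through the next lemma. The factorization $Q=\alpha\beta$ in its proof is the entropy splitting of Csiszár, Körner, Lovász, Marton and Simonyi [9].

**Lemma 3.1.** *Let $Q$ be a probability distribution on the ordered pairs of nodes of a finite tree, with $Q(x,y)=Q(y,x)$. There is a random nonexpansive map $\varphi$ of the tree into itself such that, for all $x,y$,*
$$\Pr(\varphi(x)=y)\cdot\Pr(\varphi(y)=x)\ge Q(x,y)/4.$$

*Proof.* On the support of $Q$, join $(x,y)$ to $(x',y')$ if $d(y,y')\le d(x,x')$. This graph is perfect by Theorem 1.3. Each clique is a partial nonexpansive map. Exchanging the two coordinates turns each stable set into a clique.

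Let $\alpha$ maximize $\sum_pQ(p)\ln\alpha(p)$ over the convex hull of the indicator vectors of cliques. All entries of $\alpha$ are positive, so we may put $\beta=Q/\alpha$. Differentiating in the direction of a clique $K$ gives $\sum_{p\in K}\beta(p)\le1$. Hence $\beta$ is a convex combination of indicator vectors of stable sets.

With probability $\frac12$ take a random clique with marginals $\alpha$. Otherwise take a random stable set with marginals $\beta$ and exchange its coordinates. Extend the result to $\varphi$ by Claim 2.1. Then $\Pr(\varphi(x)=y)\ge\alpha(x,y)/2$ and $\Pr(\varphi(y)=x)\ge\beta(x,y)/2$. ∎

## 4 Proof of Theorems 1.1 and 1.2; the Cop Number

### 4.1 Setup with a single cop

Fix $\lambda$ and $G$ as in Theorem 1.1. Since $c(G)\le n$, we may assume that $n$ is large in terms of $\lambda$. All $o(\cdot)$ estimates are uniform for fixed $\lambda$. Note that $D\le\lambda\log_2n$, and set
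$$b=\lceil100\lambda\rceil,\quad\theta=\frac1{108\lambda},\quad U=\Big\lfloor\frac{\log_5n}{100}\Big\rfloor,\quad W=5^{U+1}D,\quad T=W\lceil n^{0.03}\rceil.$$
Then $W\le n^{0.02}$ and $T\le n^{0.05}$. A *scale* is a number $L=5^uD$ with $1\le u\le U$. For every scale, $5L$ divides $W$ and $T$.

Let $X$ be a random walk of length $T$ in $G$. Let $p$ be the largest probability with which one cop, starting at a fixed vertex $v_0$, can capture $X$. Our aim is to prove $p=\Omega(T/\sqrt n)$. We consider only prefixes of positive probability.

**Definition 4.1 (Exposed prefix).** A prefix $x$ of length $t$ is *exposed* if the following holds conditionally on $X[t]=x$. A cop who stands at $\operatorname{end}(x)$ at time $t+b$ has a strategy that captures $X$ between times $t+b$ and $\min\{t+W,T\}$ with probability greater than $\frac12$.

**Definition 4.2 (Good block).** Let $L$ be a scale, let $t<T$ be a multiple of $5L$, and let $h$ be a prefix of length $t$. The *block* after $h$ is the walk $Z=(X_t,\dots,X_{t+5L})$ conditioned on $X[t]=h$, with its times renumbered from $0$. A prefix of $Z$ is exposed if the corresponding prefix of $X$ is. With $J=\{4L+1,\dots,5L\}$, the block is *good* if

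1. $\frac1L\sum_{j\in J}\mathrm I(Z[3L];Z_j)\le10^4$, and
2. $\frac1L\sum_{j\in J}\Pr(Z[j]\text{ is exposed})\le\theta^2/32$.

The core of the proof is the following statement.

**Lemma 4.3.** *There is $\gamma\in(0,1]$, depending only on $\lambda$, with the following property. In every good block $Z$ of scale $L$, a cop starting at any vertex can capture $Z$ with probability at least $\gamma L/\sqrt n$.*

We postpone its proof. First we show that good blocks are common, and that this yields the theorems.

**Lemma 4.4.** *If $p\le T/\sqrt n$, then the expected number of exposed prefixes of $X$ is $o(T)$.*

*Proof.* The idea is that an exposed prefix lets a cop who follows the robber's trail gain $b$ steps.

Put $r=\lceil D/b\rceil$, so that $2^r\le2n^{0.01}$ and $D\le rb\le W$. For each exposed prefix fix a deterministic strategy as in Definition 4.1. Let $t_1$ be the first time $t$ at which $X[t]$ is exposed, and let $t_{a+1}$ be the first such time $t\ge t_a+2W$.

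Let $E_a$ be the event that $t_a$ does not exist, or that the strategy fixed for $X[t_a]$ captures $X$. If $t_a$ exists, then $X[t_a]$ determines the outcomes of $E_1,\dots,E_{a-1}$. Hence $E_a$ has probability at least $\frac12$ given these outcomes.

Suppose that a cop is at $X_{t_a}$ at time $t_a+qb$, where $1\le q\le r$. He can run the fixed strategy with a delay of $(q-1)b$. If $E_a$ holds, this brings him to $X_s$ at time $s+(q-1)b$ for some $s\le t_a+W$. For $q=1$ this is a capture. For $q>1$ he retraces $X$ with the same delay, and so is at $X_{t_{a+1}}$ at time $t_{a+1}+(q-1)b$, provided that $t_{a+1}$ exists.

Say that a *run starts at $a$* if $t_{a+r-1}$ exists and $E_a,\dots,E_{a+r-1}$ all hold. Let a cop choose $a\in\{1,\dots,T\}$ uniformly. When time $t_a$ comes, he walks to $X_{t_a}$, where he can be at time $t_a+rb$, and proceeds as above. He captures $X$ whenever a run starts at $a$. Thus a run exists with probability at most $Tp=o(1)$.

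Put $k=\lceil n^{0.02}\rceil$, and divide $E_1,\dots,E_{rk}$ into $k$ groups of $r$ consecutive events. We obtain
$$\Pr(t_{rk}\text{ exists})\le Tp+(1-2^{-r})^k=o(1).$$
If $t_{rk}$ does not exist, then $X$ has at most $2rkW=o(T)$ exposed prefixes. ∎

**Lemma 4.5.** *If $p\le T/\sqrt n$, then some scale $L$ has the following property. For a uniformly random multiple $t$ of $5L$ with $0\le t<T$, the block after $X[t]$ is good with probability at least $\frac34$.*

*Proof.* Interpret $X[s]$ as empty for $s<0$. If $t+4L<j\le t+5L$, then
$$\mathrm I\big(X[t+3L];X_j\mid X[t]\big)\le\mathrm H\big(X_j\mid X[j-5L]\big)-\mathrm H\big(X_j\mid X[j-L]\big).$$
For fixed $j$, the right-hand sides are nonnegative and telescope over the scales to at most $\ln n$.

Each scale has $T/5$ such pairs $(t,j)$, with distinct values of $j$. So for some scale the left-hand side has average at most $5\ln n/U\le2000$. By Markov's inequality, condition 1 fails at this scale with probability at most $\frac15$. By Lemma 4.4 and Markov's inequality, condition 2 fails with probability $o(1)$. ∎

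*Proof of Theorem 1.1.* We first show that $p\ge p_0:=\gamma T/(10\sqrt n)$. We may assume $p\le T/\sqrt n\le\frac14$.

Take $L$ from Lemma 4.5. The cop applies Lemma 4.3 in each good block, with fresh random choices, and waits in the other blocks. The probability that the first capture occurs at a time in $(t,t+5L]$ is at least
$$\frac{\gamma L}{\sqrt n}\,\big(\Pr(\text{the block after }X[t]\text{ is good})-p\big).$$
Summing over the $T/(5L)$ values of $t$ gives $p\ge p_0$.

We finish by the greedy argument of [10]. There are at most $n(\Delta+1)^T$ walks of length $T$. Let $X$ be uniform on the walks not captured by the cops chosen so far. Add a cop whose deterministic strategy captures at least a $p_0$ fraction of them, and repeat. No walk remains after
$$\Big\lfloor\frac{\ln n+T\ln(\Delta+1)}{p_0}\Big\rfloor+1=O(\sqrt n\,\ln\Delta)$$
cops have been chosen.

In the actual game, these cops start at $v_0$, pass their first turn, and then follow their strategies. However the robber reacts to them, his positions form a walk of length $T$, and some cop captures that walk. ∎

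*Proof of Theorem 1.2.* For bounded $\Delta$ and $D=O(\log n)$ we have $\Delta^D\le n^{O(1)}$, so Theorem 1.1 applies. In an expander, a ball with at most $n/2$ vertices grows by a factor of at least $1+\eta/\Delta$ when its radius increases by one. Hence the diameter is $O(\log n)$. ∎

### 4.2 Finishing the proof

It remains to prove Lemma 4.3. Fix a good block $Z$ of scale $L$.

The plan is as follows. We match the prefixes of two copies of $Z$ that end at the same vertex, possibly at different times. Lemma 3.1 turns this matching into a cop who meets the robber $\Omega(L/\sqrt n)$ times in expectation. We must then rule out that these meetings are concentrated on a much rarer event. Repeated meetings along one path of the tree are controlled by counting only suitably marked prefixes. Repeated meetings that need detours are controlled by Definition 4.1.

Let $\mathcal T$ be the tree of prefixes of $Z$, rooted at $Z[0]$, so that a node $x$ has depth $|x|$. The ends of the nodes along any walk in $\mathcal T$ form a walk in $G$. A node $x$ is a *target* if $|x|\in J$. Put
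$$\pi(x)=\Pr(Z[|x|]=x),\qquad g(v)=\sum_{j\in J}\Pr(Z_j=v).$$
Then $\sum_vg(v)=L$. Terms with a denominator $g(v)=0$ are omitted from all sums.

We may assume the following.

> $(*)$ For any sets $B(u)\subseteq V(G)$, $u\in V(G)$, of size at most $2n^{1/3}$, with probability at least $\frac12$ we have $Z_{i'}\notin B(Z_i)$ for all $i,i'\in J$ with $i'\ge i+D$.

Indeed, if $(*)$ fails, the cop guesses $i$ and $i'$, and at time $i$ sets out for a random vertex of $B(Z_i)$. He succeeds with probability at least $1/(4L^2n^{1/3})\ge L/\sqrt n$, as Lemma 4.3 requires.

**Marking the targets.** A *marking* is a set $M$ of targets such that no member has the same end as a proper prefix of it that is also in $M$. For a node $x$, let $S(M,x)$ be the set of ends of the prefixes of $x$, including $x$, that belong to $M$.

Given a random marking $M$ independent of $Z$, write $S=S(M,Z)$. Let $f(u,v)$ be the probability that $u,v\in S$ and the marked prefix ending at $u$ is strictly shorter than the one ending at $v$. Clearly $f(u,v)\le\min\{g(u),g(v)\}$. Define
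$$\Psi=\sum_{u,v}\frac{f(u,v)^{3/2}}{g(u)^{1/2}}.$$

**Lemma 4.6.** *There is a random marking with $\mathbb E|S|\ge\theta L$ and $\Psi\le19L$.*

*Proof.* We first prove an auxiliary statement. Let $K(u,v)\ge0$ be arbitrary numbers, and put $\kappa(u)=\sum_vK(u,v)^{3/2}$. We claim that some deterministic marking $M^*$, with associated set $S^*$ and function $f^*$, satisfies
$$\mathbb E|S^*|\ge\theta L\quad\text{and}\quad\sum_{u,v}f^*(u,v)\sqrt{K(u,v)}\le7\sum_ug(u)\kappa(u)^{1/3}.\tag{3}$$

Form a weighted digraph on $V(G)$ with two kinds of arcs:

- an arc of length $\ell=\log_2(4\Delta)$ from each vertex to each of its neighbours;
- an arc from $u$ to $v$ of length $\log_2\big(4\kappa(u)/K(u,v)^{3/2}\big)$ whenever $K(u,v)>0$.

Let $\rho$ be its directed distance. The arcs of the second kind give
$$\sqrt{K(u,v)}\le\big(4\kappa(u)\,2^{-\rho(u,v)}\big)^{1/3}.\tag{4}$$
The sum of $2^{-\text{length}}$ over the arcs leaving any vertex is at most $\frac12$. Summing over directed paths, we get $\sum_v2^{-\rho(u,v)}\le2$. So, with $R=\frac13\log_2n$, each set $B(u)=\{v:\rho(u,v)\le R\}$ has size at most $2n^{1/3}$.

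Call a target $x$ *regular* if $\rho(x_i,x_{i'})>R$ for all $i,i'\in J$ with $i+D\le i'\le|x|$. By $(*)$, the whole walk $Z$ is regular with probability at least $\frac12$.

Consider the segments $[s,s+D]\subseteq J$ with $s\equiv4L+1\pmod{2D}$. There are $(L/D-1)/2\ge L/(3D)$ of them. For each such $s$ and each integer $0\le a\le R/(2\ell)$, let $i_{s,a}$ be the first time $i\ge s$ with $\rho(Z_s,Z_i)\ge2a\ell$. Put $Z[i_{s,a}]$ into $M^*$ if this time exists and the prefix is regular. Membership depends only on the prefix itself. Moreover, regularity forces $i_{s,a}\le s+D$.

One step of $Z$ increases $\rho(Z_s,\cdot)$ by at most $\ell$, so $\rho(Z_s,Z_{i_{s,a}})<(2a+1)\ell$. For $a<a'$ the triangle inequality now gives
$$\rho(Z_{i_{s,a}},Z_{i_{s,a'}})>(2(a'-a)-1)\ell\ge a'-a.$$
Marks in different segments are at least $D$ steps apart. The distance $\rho$ from the earlier end to the later one therefore exceeds $R$. In particular, all marked ends along $Z$ are distinct, and $M^*$ is a marking.

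Since $D\ell\le3D\log_2\Delta\le9\lambda R$, a regular $Z$ has at least $\frac L{3D}\cdot\frac R{2\ell}\ge2\theta L$ marks. This proves the first part of (3).

For $u\in S^*$, inequality (4) bounds the sum of $\sqrt{K(u,v)}$ over the later marked ends $v$ by
$$(4\kappa(u))^{1/3}\Big(\sum_{a\ge1}2^{-a/3}+Ln^{-1/9}\Big)\le7\kappa(u)^{1/3}.$$
As $\Pr(u\in S^*)\le g(u)$, the second part of (3) follows.

The distributions on markings with $\mathbb E|S|\ge\theta L$ form a compact convex set, which is nonempty by (3). Choose one that minimizes $\Psi$. Apply (3) with $K(u,v)=f(u,v)/g(u)$, taking $K(u,v)=0$ when $g(u)=0$. The function $f$ is linear in the distribution, and the gradient of $\Psi$ with respect to $f$ is $\frac32\sqrt K$. Minimality, (3) and Hölder's inequality therefore give
$$\Psi=\sum f\sqrt K\le\sum f^*\sqrt K\le7\sum_ug(u)\kappa(u)^{1/3}\le7L^{2/3}\Psi^{1/3},$$
where we used $\sum_ug(u)\kappa(u)=\Psi$. Hence $\Psi\le7^{3/2}L<19L$. ∎

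**Two walks through one vertex.** We now define an auxiliary experiment. Choose $Z$ and an independent uniform $i\in J$. Given $Z_i=v$, let $(Z',j)$ be a conditionally independent copy of $(Z,i)$. Thus an outcome $(z,i,z',j)$ with $z_i=z'_j=v$ has probability $\pi(z)\pi(z')/(Lg(v))$.

The pair $(Z[i],Z'[j])$ has the symmetric distribution
$$Q(x,y)=\frac{\pi(x)\pi(y)}{L\,g(v)}\qquad\text{for targets }x,y\text{ with a common end }v.$$

Let $M,M'$ be two copies of the random marking of Lemma 4.6, independent of each other and of everything else. Put $S=S(M,Z)$ and $S'=S(M',Z')$. Set
$$g_0=\frac{\theta^2L}{2n},\qquad w(v)=\min\Big\{1,\sqrt{g_0/g(v)}\Big\},\qquad A=\frac{308}{\theta^2},$$
and extend $w$ additively to sets. Let $F$ be the event
$$Z[i]\in M,\qquad Z'[j]\in M',\qquad g(Z_i)\ge g_0,\qquad w(S\cap S')\le A.$$

**Lemma 4.7.** $\Pr(F)\ge\theta^2/4$.

*Proof.* Let $F_0$ be the event given by the first three conditions. Each vertex of $S$ is the end of exactly one marked prefix of $Z$. So, for $g(u)\ge g_0$ and any $v$,
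$$\Pr(F_0,\ Z_i=u,\ v\in S\cap S')=\frac{\Pr(u,v\in S)^2}{L\,g(u)}.\tag{5}$$

By Cauchy–Schwarz, $\sum_u\Pr(u\in S)^2/g(u)\ge(\mathbb E|S|)^2/L\ge\theta^2L$. The vertices with $g(u)<g_0$ contribute at most $ng_0=\theta^2L/2$ to this sum. Taking $v=u$ in (5), we get $\Pr(F_0)\ge\theta^2/2$.

For $v\ne u$ we have $\Pr(u,v\in S)^2\le2f(u,v)^2+2f(v,u)^2$. Both values of $f$ are at most $g(u)$. If $g(u)\ge g_0$, then also $w(v)\le\min\{1,\sqrt{g(u)/g(v)}\}$, and hence
$$\frac{f(u,v)^2w(v)}{g(u)}\le\frac{f(u,v)^{3/2}}{g(u)^{1/2}},\qquad\frac{f(v,u)^2w(v)}{g(u)}\le\frac{f(v,u)^{3/2}}{g(v)^{1/2}}.$$
Summing (5) with the weights $w(v)$ yields
$$\mathbb E\big[\mathbf 1_{F_0}\,w(S\cap S')\big]\le1+4\Psi/L\le77.$$
By Markov's inequality, $\Pr(F_0\setminus F)\le77/A=\theta^2/4$. ∎

**The strategy.** Apply Lemma 3.1 to $\mathcal T$ and $Q$. Take $\varphi$ independent of $Z$, and write $a(x,y)=\Pr(\varphi(x)=y)$. Call a pair $(x,y)$ of targets with a common end $v$ *favourable* if
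$$a(x,y)\ge\frac{\pi(y)}{2\sqrt{L\,g(v)}}.\tag{6}$$
By the lemma, at least one of $(x,y)$ and $(y,x)$ is favourable.

The *shadow* $\psi_t$ is the truncation of $\varphi(Z[t])$ at radius $t+L$ from the root. It is a walk in $\mathcal T$ by Claim 2.2. For $t\le L$ its depth is at most $2L$, and for $t\in J$ it equals $\varphi(Z[t])$. The cop will follow the shadow, as in the path-guarding strategy of [1]. To join it, he waits at a node through which it may pass.

The shadow *enters* a node $q$ at time $t$ if $\psi_t=q$ and $\psi_{t-1}$ is the parent of $q$. For given $Z$, let $m_t(q)$ be the probability of this event over $\varphi$; it depends only on $Z[t]$. Put $m(q)=\sum_tm_t(q)$, so that $\sum_qm(q)\le5L$. Set
$$\Lambda=5\exp\big(32(10^4+1)/\theta^2\big),$$
and call $q$ *crowded* for $Z$ if $m(q)>\Lambda\pi(q)$.

The cop plays as follows.

1. He chooses $s\in\{2L+1,\dots,3L\}$ uniformly, then a node $q$ of depth $s$ with probability $\pi(q)$, and a uniform $\xi\in(0,1]$.
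2. He walks to $\operatorname{end}(q)$ and waits. He arrives by time $D\le L$, before the shadow can enter $q$.
3. At the first time $t$ with $m_1(q)+\dots+m_t(q)\ge\xi\Lambda\pi(q)$, if there is one, he samples $\varphi$ conditioned on the shadow entering $q$ at time $t$. From then on he occupies the end of the shadow, and we say that he *holds* the shadow's node.

**Lemma 4.8.**

a) *Fix the walk $Z$, a time $i\in J$ and a target $y$. The cop holds $y$ at time $i$ with probability at least*
$$\frac{a(Z[i],y)}\Lambda\cdot\Pr_s\big(y[s]\text{ is not crowded for }Z\big).$$

b) *In the auxiliary experiment, with an independent uniform $s\in\{2L+1,\dots,3L\}$, the node $Z'[s]$ is crowded for $Z$ with probability at most $\theta^2/32$.*

*Proof.* a) Fix $s$ such that $q=y[s]$ is not crowded. Given $s$, the cop chooses $q$ and joins at time $t$ with probability
$$\pi(q)\cdot\frac{m_t(q)}{\Lambda\pi(q)}=\frac{m_t(q)}{\Lambda}.$$
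So, given $s$, he holds $y$ at time $i$ with probability at least
$$\frac1\Lambda\sum_{t\le i}\Pr_\varphi\big(\psi_i=y\text{ and the shadow enters }q\text{ at time }t\big).$$
The shadow starts at depth at most $L<s$, so it must enter $q$ before it reaches $y$. The sum is therefore at least $a(Z[i],y)$. Averaging over $s$ proves the claim.

b) If $Z'$ were independent of $Z$, the probability would be at most $\frac1L\,\mathbb E\sum_qm(q)/\Lambda\le5/\Lambda$. In the experiment, $Z$ and $Z'$ are conditionally independent given the vertex $Z'_j$, and $j$ is independent of $Z'$. By data processing and condition 1 of Definition 4.2,
$$\mathrm I\big(Z;(Z'[3L],s)\big)\le\mathrm I\big(Z'_j;Z'[3L]\big)\le\mathrm I\big(Z'_j;Z'[3L]\mid j\big)\le10^4.$$
The claim follows from (2) and the choice of $\Lambda$. ∎

*Proof of Lemma 4.3.* Let the cop use the strategy above. The markings $M,M'$ are independent of the play and serve only for counting.

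A time $i\in J$ is a *hit* if $Z[i]$ is not exposed and the cop holds a node $y$ with $\operatorname{end}(y)=Z_i$. Every hit is a capture. A hit *scores* if, in addition,
$$Z[i]\in M,\qquad y\in M',\qquad w\big(S(M,Z)\cap S(M',y)\big)\le A.$$
Let $N$ be the sum of $w(Z_i)$ over the scoring hits. We bound $\mathbb EN$ from both sides.

**The lower bound.** Both the auxiliary experiment and the event $F$ are invariant under exchanging $(Z,i,M)$ with $(Z',j,M')$. By Lemma 4.7, with probability at least $\theta^2/8$ the event $F$ holds and $(Z[i],Z'[j])$ is favourable.

Let $F^*$ be the event that, moreover, $Z[i]$ is not exposed and $Z'[s]$ is not crowded for $Z$. Condition 2 of Definition 4.2 and Lemma 4.8 b) give $\Pr(F^*)\ge\theta^2/16$.

Let $z$ be a value of $Z$, and let $(z[i],y)$ be a favourable pair whose end $v$ has $g(v)\ge g_0$. By (6),
$$\pi(z)\,a(z[i],y)\,w(v)\ge\frac{\sqrt{Lg_0}}2\cdot\frac{\pi(z)\pi(y)}{L\,g(v)}.$$
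The last fraction is the probability that $(Z,i,Z'[j])$ takes the value $(z,i,y)$ in the experiment. Since $S(M',Z'[j])\subseteq S'$, the event $F$ implies the three scoring conditions for $y=Z'[j]$. Summing over $(z,i,y)$ with the help of Lemma 4.8 a), we obtain
$$\mathbb EN\ge\frac{\sqrt{Lg_0}}{2\Lambda}\Pr(F^*)\ge\frac{\theta^3}{32\sqrt2\,\Lambda}\cdot\frac L{\sqrt n}.\tag{7}$$

**The upper bound.** Fix $M$, $M'$ and all random choices of the cop. The choice in step 3 can be made in advance for every possible history, so only $Z$ remains random.

We divide the hits into *phases*. The first phase starts at the first hit. A phase that starts at time $\sigma$ consists of the times $t\ge\sigma$ with
$$t-\sigma-d_{\mathcal T}(\psi_\sigma,\psi_t)<b.\tag{8}$$
The left-hand side is nondecreasing in $t$, so a phase is an interval. The next phase starts at the first hit after this interval.

We claim that each phase contributes at most $2A+b$ to $N$. Let $P$ be the path in $\mathcal T$ between the first and the last node held in the phase. By (8), fewer than $b$ nodes outside $P$ are visited during the phase. Distinct scoring hits have distinct ends, because $M$ is a marking. Thus the scoring hits outside $P$ contribute at most $b$.

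The path $P$ is the union of two chains of the prefix order. On either chain, let $y$ be the deepest node held at a scoring hit, if there is one. The ends of all scoring hits on this chain belong to $S(M,Z)\cap S(M',y)$, and so have total weight at most $A$. This proves the claim.

Next suppose that a phase starts at time $\sigma$, and condition on $Z[\sigma]$. Imagine a second cop who stands at $Z_\sigma=\operatorname{end}(\psi_\sigma)$ at time $\sigma+b$. At each time $t\ge\sigma+b$ he occupies the end of the truncation of $\psi_t$ at radius $t-\sigma-b$ from $\psi_\sigma$. This is a legal strategy by Claim 2.2.

By (8), the two cops coincide at all times after the phase. So if another phase starts, the second cop captures $Z$. Since $Z[\sigma]$ is not exposed and $5L\le W$, this has conditional probability at most $\frac12$.

The expected number of phases is therefore at most twice the probability that there is a hit. Averaging over the choices we fixed,
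$$\mathbb EN\le2(2A+b)\Pr(\text{the cop captures }Z).$$
Together with (7), this proves the lemma with
$$\gamma=\frac{\theta^3}{64\sqrt2\,\Lambda\,(2A+b)},$$
which depends only on $\lambda$. ∎

## 5 Concluding Remarks

We have settled Meyniel's conjecture for bounded-degree graphs of logarithmic diameter, with no assumption of symmetry, girth or regular growth. The conjecture in general remains open, even for subcubic graphs.

Our proof uses the small diameter in three places:

- to bring the cop to his waiting position in time;
- to keep the runs in Lemma 4.4 short;
- to mark a constant fraction of the times in Lemma 4.6.

The last use seems the hardest to remove. In a graph of large diameter the robber may have many local choices that barely affect where he goes, yet the greedy argument pays for each of them.

The factor $\ln\Delta$ in Theorem 1.1 comes only from counting the robber's walks. Removing it would extend the conjecture to all graphs of bounded diameter. We have not optimized the constant $C_\lambda$.

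Finally, Theorem 1.3 has a consequence in the style of the Erdős–Szekeres theorem. A perfect graph on $m$ vertices has a clique or a stable set of size at least $\sqrt m$. Hence, given two tree metrics on $m$ points, there are at least $\sqrt m$ points on which one metric dominates the other.
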